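# Dirichlet–regularity duality for elliptic systems of any order in chord-arc domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kilty and Shen proved that, for $\Delta^2$ in a bounded Lipschitz domain, the $L^p$ regularity problem is uniquely solvable if and only if the $L^{p'}$ Dirichlet problem is. We prove this duality for every strongly elliptic homogeneous system of any order with constant complex coefficients, in every bounded two-sided chord-arc domain. It follows from an unconditional theorem: the Cauchy data of the two solution classes are each other's annihilators. We also prove a square function estimate and a Fatou theorem for these systems.

## 1. Setting and results

### 1.1 Setting

Let $d\ge2$ and $m,M\ge1$. Consider
$$L=(-1)^m\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}\partial^{\alpha+\beta},\qquad A_{\alpha\beta}\in\mathbb C^{M\times M}.$$
We assume only that $L(\xi)=\sum A_{\alpha\beta}\xi^{\alpha+\beta}$ satisfies the Legendre–Hadamard condition
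$$\operatorname{Re}\,L(\xi)\eta\cdot\bar\eta\ge c|\xi|^{2m}|\eta|^2\qquad(\xi\in\mathbb R^d,\ \eta\in\mathbb C^M).\tag{1.1}$$
The dot product is bilinear. The transpose $L^t$ has coefficients $(A_{\beta\alpha})^T$. We write $\nabla^ju=(\partial^\alpha u)_{|\alpha|=j}$.

Let $\Omega=\Omega^+$ be a bounded open set. Put $\Omega^-=\mathbb R^d\setminus\overline\Omega$, $E=\partial\Omega$ and $\delta=\operatorname{dist}(\cdot,E)$, and let $\sigma$ be $(d-1)$-dimensional Hausdorff measure on $E$. We call $\Omega$ *two-sided chord-arc* if there are $r_0,C_0$ such that, for $z\in E$ and $0<r\le r_0$:

* **(G1)** $C_0^{-1}r^{d-1}\le\sigma(B(z,r))\le C_0r^{d-1}$.
* **(G2)** Each of $\Omega^\pm\cap B(z,r)$ contains a ball of radius $r/C_0$. Its centre is called a corkscrew point.
* **(G3)** Points $x,y$ in the same set $\Omega^\pm$ with $|x-y|\le r_0$ are joined by a curve of length at most $C_0|x-y|$ on which $\delta\ge C_0^{-1}\min(\delta(x),\delta(y))$.

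This class contains all bounded Lipschitz domains and their images under bi-Lipschitz maps of $\mathbb R^d$. By (G1), (G2) and the De Giorgi–Federer theorem, an outer unit normal $n$ exists $\sigma$-a.e., and the divergence theorem holds for smooth fields on $\mathbb R^d$.

For $a\ge2$ let $\Gamma_a(z)=\{x\in\Omega:|x-z|<a\delta(x)\}$, and put
$$N_ah(z)=\sup_{\Gamma_a(z)}|h|,\qquad \mathcal A_ah(z)=\Big(\int_{\Gamma_a(z)}|h|^2\delta^{-d}\Big)^{1/2},\qquad Sw=\mathcal A_2(\delta\nabla w).$$
We omit $a$ when $a=2$. Nontangential limits are taken in every $\Gamma_a(z)$. When they exist a.e., we write $\operatorname{Tr}u=(\partial^\alpha u|_E)_{|\alpha|\le m-1}$.

Throughout, $1<p<\infty$ and $\|\cdot\|_p$ is the norm of $L^p(\sigma)$. Put $\tau_{ij}=n_i\partial_j-n_j\partial_i$. Let $X^{m-1}_p$ and $X^m_p$ be the completions of $\{\operatorname{Tr}f:f\in C_c^\infty(\mathbb R^d;\mathbb C^M)\}$ in the respective norms
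$$\sum_{j<m}\|\nabla^jf\|_p,\qquad\qquad \sum_{j<m}\|\nabla^jf\|_p+\sum_{i,j}\|\tau_{ij}\nabla^{m-1}f\|_p .$$
Both are closed subspaces of products of $L^p$, hence reflexive. Since $\int_E\phi\,\tau_{ij}f=-\int_Ef\,\tau_{ij}\phi$, the natural map $X^m_p\to X_p^{m-1}$ is injective.

For $k\in\{m-1,m\}$, let $\mathcal H^k_p(L)$ be the space of solutions of $Lu=0$ in $\Omega$ with $N(\nabla^ku)\in L^p$. It is a Banach space with norm $\sum_{j\le k}\|N\nabla^ju\|_p$, which is finite by Lemma 2.1.

The *Dirichlet problem* $(D)_p$ is the case $k=m-1$, and the *regularity problem* $(R)_p$ is the case $k=m$. The problem is *well posed* if every $f\in X^k_p$ is the trace of a unique $u\in\mathcal H_p^k(L)$, and $\|u\|\le C\|f\|$. For $\Delta^2$ in a Lipschitz domain, this agrees with unique solvability in [KS1], by density and Theorem B(a) below.

### 1.2 Previous results

This account is from memory; I could not search the literature.

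* Kilty and Shen proved $(R)_p\Leftrightarrow(D)_{p'}$ in each bounded Lipschitz domain for $\Delta^2$ [KS1] and for real symmetric second-order systems [KS2]. They build on an argument of Verchota that uses primitives in a graph direction and the $L^2$ theory.
* For second-order operators with transversally independent coefficients, duality theorems are due to Hofmann–Kenig–Mayboroda–Pipher and Auscher–Mourgoglou.
* Mourgoglou and Tolsa [MT] proved the duality for the Laplacian in corkscrew domains with Ahlfors regular boundary. Mourgoglou, Poggi and Tolsa treated real scalar Dahlberg–Kenig–Pipher operators. Their domains are more general than ours, but their arguments use elliptic measure.
* For real symmetric higher-order systems in Lipschitz domains, the $L^2$ theory is due to Pipher and Verchota. Shen [Sh] solved $(D)_q$ for $2-\varepsilon<q<\frac{2(d-1)}{d-3}+\varepsilon$ when $d\ge4$. Barton, Hofmann and Mayboroda proved higher-order Dirichlet and Neumann trace theorems in the half-space.
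* For real symmetric systems, $\|S\nabla^{m-1}u\|_p\lesssim\|N\nabla^{m-1}u\|_p$ is proved in [DKPV] for Lipschitz domains and in [HMM] for uniformly rectifiable boundaries.

For $m\ge2$, the strongest duality theorem I know for general Lipschitz domains is still that of [KS1].

### 1.3 New results

In Theorems A–C, $\Omega$ is any bounded two-sided chord-arc domain and $L$ is any system satisfying (1.1).

**Theorem A.** *$(R)_p$ is well posed for $L$ if and only if $(D)_{p'}$ is well posed for $L^t$.*

This follows from a theorem with no solvability hypothesis. Fix $k\in\{m-1,m\}$ and put
$$k'=2m-1-k,\quad X=X_p^k,\quad X'=X^{k'}_{p'},\quad \mathcal H=\mathcal H_p^k(L),\quad\mathcal H'=\mathcal H^{k'}_{p'}(L^t).$$
Banach duals are denoted by $*$. Let $\tilde\delta\approx\delta$ be Stein's smooth regularized distance. On $\Omega$ let $\chi_s=\theta(\tilde\delta/s)$, where $\theta$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Set
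$$\mathfrak a_s(u,v)=\int_\Omega\chi_s\sum A_{\alpha\beta}\partial^\beta u\cdot\partial^\alpha v .$$
Let $\mathfrak a(u,v)$ be the same integral without $\chi_s$.

**Theorem B.**

*(a) If $u\in\mathcal H$, then $\nabla^ju$ has nontangential limits a.e. for $j\le k$. The map $\operatorname{Tr}:\mathcal H\to X$ is well defined and bounded.*

*(b) The formula $\langle\partial_Lu,\operatorname{Tr}g\rangle=\lim_{s\to0}\mathfrak a_s(u,g)$, for $g\in C_c^\infty(\mathbb R^d)$, defines a bounded conormal derivative $\partial_L:\mathcal H\to X'^*$.*

*(c) The spaces*
$$\mathcal C=\{(\operatorname{Tr}u,\partial_Lu):u\in\mathcal H\}\subset X\times X'^*,\qquad \mathcal C'=\{(\operatorname{Tr}v,\partial_{L^t}v):v\in\mathcal H'\}\subset X'\times X^*$$
*are each other's annihilators under the pairing $((f,\lambda),(g,\mu))\mapsto\lambda(g)-\mu(f)$.*

*(d) Let $T,T'$ be the two trace maps, or the two conormal maps, on $\mathcal H,\mathcal H'$. Then $\ker T'\cong(\operatorname{ran}T)^\perp$, and $T$ has closed range if and only if $T'$ does. Consequently, $T$ is onto if and only if $T'$ is bounded below. Also, $T$ is Fredholm if and only if $T'$ is, and their indices are opposite.*

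For $f,g\in C_c^\infty(\mathbb R^d)$, let $u_f\in f+H_0^m(\Omega)$ and $v_g\in g+H^m_0(\Omega)$ be the Lax–Milgram solutions for $L$ and $L^t$.

**Theorem C.** *The following are equivalent.*

1. *$|\mathfrak a(u_f,v_g)|\le C\|\operatorname{Tr}f\|_{X^m_p}\|\operatorname{Tr}g\|_{X^{m-1}_{p'}}$ for all $f,g\in C_c^\infty(\mathbb R^d)$.*
2. *$(R)_p$ is well posed for $L$, and the solution with smooth datum $\operatorname{Tr}f$ is $u_f$.*
3. *$(D)_{p'}$ is well posed for $L^t$, and the solution with smooth datum $\operatorname{Tr}g$ is $v_g$.*

For $\Delta^2$ in a Lipschitz domain, the $L^2$ theory makes the last clauses of 2 and 3 automatic. Thus Theorems A and C contain Theorems 1.1 and 1.2 of [KS1].

The next result removes the reality and symmetry assumptions from the estimate of [DKPV] and [HMM].

**Theorem D.** *Let $\Omega$ be a bounded open set with uniformly rectifiable boundary, and let $L$ satisfy (1.1). If $Lu=0$ in $\Omega$, then $\|S\nabla^{m-1}u\|_p\le C\|N\nabla^{m-1}u\|_p$.*

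Combining Theorem A with Shen's theorem quoted above gives the following range for all orders.

**Corollary E.** *Let $L$ be real and symmetric, and let $\Omega\subset\mathbb R^d$, $d\ge4$, be a bounded Lipschitz domain with connected boundary. Then, for some $\varepsilon>0$, $(R)_p$ is well posed for*
$$\frac{2(d-1)}{d+1}-\varepsilon<p<2+\varepsilon.$$

**Method and credit.** A pointwise identity (Lemma 3.2) replaces vertical primitives. A localizable half-space inequality (Lemma 4.1) replaces symmetry. Adapted distance functions come from Dahlberg, Kenig–Stein and [DKPV]; David, Engelstein and Mayboroda studied them for uniformly rectifiable sets. I also use Jones's reflection, IMS localization, the good-$\lambda$ method, the Newton-potential form of the double layer used by Barton, and the Calderón–Seeley view of Cauchy data.

## 2. Tools

Implicit constants may depend on $L$, $\Omega$, $p$ and apertures. The operators $N^-,S^-$ are defined like $N=N^+$ and $S=S^+$, using cones in $\Omega^-$ intersected with a fixed large ball. A bounded function $b$ on $\Omega$ is *Carleson* if
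$$\int_{\Omega\cap B(z,r)}|b|^2\delta^{-1}\lesssim r^{d-1}\qquad(z\in E,\ r>0).$$

We use the following known results.

**(F1)** Under (G1), the $L^p$ norms of $N_ah$ for different apertures are comparable, and so are those of $\mathcal A_ah$ (Coifman–Meyer–Stein; see [HMMM]).

**(F2)** Conditions (G1) and (G2) imply that $E$ is uniformly rectifiable [DJ]. With infima over hyperplanes $\Pi$, set
$$\beta(z,r)^2=\inf_\Pi r^{-d-1}\int_{B(z,r)}\operatorname{dist}(y,\Pi)^2d\sigma(y),$$
$$b\beta(z,r)=\inf_\Pi r^{-1}\Big(\sup_{E\cap B(z,r)}\operatorname{dist}(\cdot,\Pi)+\sup_{\Pi\cap B(z,r)}\delta\Big).$$
For uniformly rectifiable $E$, the measures $\beta^2\,d\sigma\,dr/r$ and $1_{\{b\beta\ge\varepsilon\}}\,d\sigma\,dr/r$ are Carleson measures on $E\times(0,\operatorname{diam}E)$, for every $\varepsilon>0$ [DS].

**(F3)** Assume (G1) and (G2). Let $\kappa$ be odd, smooth off $0$, and homogeneous of degree $1-d$. For $g\in L^p$, the potential $U=\kappa*(g\sigma)$ satisfies $\|N^\pm U\|_p+\|S^\pm U\|_p\lesssim\|g\|_p$. It has nontangential limits a.e. from each side [HMT, HMMM].

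**(F4)** $L$ has a fundamental matrix $\Phi$, smooth off $0$, with $L(\Phi*h)=\Phi*Lh=h$ for compactly supported distributions $h$. Its derivatives of order at most $2m-1$ are locally integrable. Those of order $2m-1$ are kernels as in (F3). Those of lower order are $O(|x|^{3/2-d})$ on bounded sets [M].

For these lower-order kernels, the $N^\pm$ bound and the existence of limits in (F3) follow from Schur's test and dominated convergence. Indeed, $|z-y|\le(1+a)|x-y|$ for $x\in\Gamma_a(z)$ and $y\in E$. If $g$ is bounded, their potentials are continuous on $\mathbb R^d$.

Let $P(\xi)=\det L(\xi)$ and $K=2mM$. This homogeneous polynomial of degree $K$ has no nonzero real root. All components of solutions of $Lu=0$, and all their derivatives, solve $P(\partial)w=0$. We use the interior estimates for this elliptic equation freely.

Fix Whitney cubes $I$ of $\Omega$, with centres $x_I$, sides $\ell_I$ and nearest boundary points $z_I$. Fix a subordinate smooth partition of unity $\varphi_I$, arranged so that $|x-x_I|\le\delta(x)/2$ on $\operatorname{supp}\varphi_I$.

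Fubini's theorem and (G1) give
$$\int_\Omega|h|\delta^{-1}\approx\int_E\int_{\Gamma(z)}|h|\delta^{-d}\,dx\,d\sigma(z),\qquad 
\frac1s\int_{\{\delta\approx s\}}|h|\lesssim\int_E\sup_{\Gamma(z)\cap\{\delta\approx s\}}|h|\,d\sigma(z).\tag{2.1}$$
If $Nh\in L^1$ and $h$ has nontangential limits a.e., then
$$-\int_\Omega h\nabla\chi_s\longrightarrow\int_Ehn\,d\sigma\qquad(s\to0).\tag{2.2}$$
For $h=\phi\in C_c^\infty(\mathbb R^d)$ this is the divergence theorem. The general case follows by approximation, since (2.1) gives $\limsup\int|\nabla\chi_s||h-\phi|\lesssim\|h-\phi\|_1$.

**Lemma 2.1.** *Let $F$ be smooth in $\Omega$ or in $\Omega^-$. Given $a$, there are $a'$ and a compact subset $\mathcal K$ of that side, independent of $F$, such that*
$$N_aF\lesssim N_{a'}\nabla F+\sup_{\mathcal K}|F|.$$
*If $N\nabla F\in L^p$, then $F$ has nontangential limits a.e. If $\nabla^jF\to0$ nontangentially at $z$ for all $j<l$, then, for $x\in\Gamma_a(z)$ with $|x-z|$ small and a suitable $a'$,*
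$$|\nabla^jF(x)|\lesssim|x-z|^{l-j}\sup_{\Gamma_{a'}(z)\cap B(z,C|x-z|)}|\nabla^lF|\qquad(j\le l).\tag{2.3}$$

*Proof.* Use (G3) to join consecutive corkscrew points of the balls $B(z,2^{-i}r_0)$, $i\ge1$. This gives a curve in a cone at $z$, running from a fixed compact set to $z$. Its part below scale $r$ has length $O(r)$. Join $x$ to the corkscrew point at scale $|x-z|$, and integrate $\nabla F$ along these curves. This proves the first two statements, and iteration gives (2.3). ∎

For $F\subset E$, put $U(F,r)=\{x\in\Omega:\operatorname{dist}(x,F)\le4\delta(x),\ \delta(x)\le r\}$.

**Lemma 2.2.** *Let $h$ be locally bounded on $\Omega$, and let $\Psi\ge0$ on $E$. Suppose that*
$$\int_{U(F,r)}|h|^2\delta^{-1}\lesssim\lambda^2r^{d-1}$$
*whenever $F=B(z_0,r)\cap\{\Psi\le\lambda\}$, with $z_0\in E$ and $r,\lambda>0$. Then $\|\mathcal Ah\|_p\lesssim\|\Psi\|_p$. In particular, if $b$ is Carleson, then*
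$$\|\mathcal A(bG)\|_p\lesssim\|NG\|_p.\tag{2.4}$$

*Proof.* By monotone convergence we may assume that $h$ has compact support. The set $O=\{\mathcal A_4h>\lambda\}$ is open in $E$. If $O\ne E$, Vitali's lemma covers it by balls $B(z_i,r_i)$ with $r_i=\operatorname{dist}(z_i,E\setminus O)$ and $\sum r_i^{d-1}\lesssim\sigma(O)$. If $O=E$, use one ball of radius $2\operatorname{diam}E$.

For $z\in B(z_i,r_i)$, the set $\Gamma(z)\cap\{\delta>r_i\}$ is empty or lies in $\Gamma_4(z^*)$ for some $z^*\notin O$. So $\mathcal Ah(z)>2\lambda$ implies $\mathcal A(h1_{\{\delta\le r_i\}})(z)>\lambda$. Chebyshev's inequality, Fubini and the hypothesis give
$$\sigma\{\mathcal Ah>2\lambda,\ \Psi\le\eta\lambda\}\lesssim\eta^2\sigma\{\mathcal A_4h>\lambda\}.$$
Integrate against $\lambda^{p-1}d\lambda$, use (F1), and take $\eta$ small. For (2.4), take $\Psi=N_5G$. ∎

## 3. An adapted distance and a divergence identity

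Sections 3 and 4 use only the uniform rectifiability of $E$, which includes (G1).

Let $0<\varepsilon<1$. Call $x\in\Omega$ *$\varepsilon$-flat with function $t$* if $t$ is affine, $|\nabla t|=1$, $t(x)>0$, and
$$\big|\delta-|t|\big|\le\varepsilon\delta(x)\quad\text{on }B(x,\delta(x)/\varepsilon).$$
Let $Z_\varepsilon$ be the set of points that are not $\varepsilon$-flat with any function. If $x\in Z_\varepsilon\cap\Gamma(z)$, then $b\beta(z,r)\ge\varepsilon^2/20$ for $10\delta(x)/\varepsilon\le r\le20\delta(x)/\varepsilon$. Hence, by (F2) and (2.1), $1_{Z_\varepsilon}$ is Carleson for every $\varepsilon$.

**Lemma 3.1.** *There are $\varepsilon_0>0$ and a real function $\rho\in C^\infty(\Omega)$ with the following properties.*

1. *$|\nabla^j\rho|\lesssim\delta^{1-j}$ for $j=0,1,2$.*
2. *If $x$ is $\varepsilon$-flat with function $t$ and $\varepsilon\le\varepsilon_0$, then $|\rho(x)-t(x)|\lesssim\varepsilon\delta(x)$ and $|\nabla\rho(x)-\nabla t|\lesssim\varepsilon$.*
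3. *With $Z=Z_{\varepsilon_0}$, we have $\frac12<|\nabla\rho|<2$ off $Z$, and $b:=\delta|\nabla^2\rho|+1_Z$ is Carleson.*

*Proof.* We first compare two planes. Suppose $t,t'$ are affine with unit gradients, $z\in E$, $r\lesssim\operatorname{diam}E$, and
$$\int_{B(z,r)}(|t|^2+|t'|^2)\,d\sigma\le\beta^2r^{d+1}.$$
Choose the sign of $t'$ so that $\nabla t\cdot\nabla t'\ge0$. We claim that
$$|\nabla t-\nabla t'|\lesssim\beta,\qquad|t(z)-t'(z)|\lesssim\beta r.\tag{3.1}$$
By Chebyshev's inequality, half the measure of $B(z,r)$ lies in $\{|t|,|t'|\le C\beta r\}$. Suppose $\vartheta=|\nabla t-\nabla t'|>\beta$. Then this part of the ball lies within $C\beta r/\vartheta$ of a $(d-2)$-plane. It is covered by $C(\vartheta/\beta)^{d-2}$ balls of radius $\beta r/\vartheta$, so (G1) gives $1\lesssim\beta/\vartheta$. This proves the first bound. Evaluating at a point of that set gives the second.

Fix a large $C_1$. For each $I$, choose an affine $t_I$ with unit gradient and $t_I(x_I)\ge0$ that minimizes
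$$\beta_I^2=\ell_I^{-d-1}\int_{B(z_I,C_1\ell_I)}|t_I|^2d\sigma .$$
Put $\rho=\sum\varphi_It_I$. Since $\beta_I\lesssim1$, we have $|t_I|\lesssim\ell_I$ on $\operatorname{supp}\varphi_I$. This gives property 1.

Let $x\in\operatorname{supp}\varphi_I$ be $\varepsilon$-flat with function $t$, with $\varepsilon$ small. Then $|t|\le\varepsilon\delta(x)$ on $E\cap B(z_I,C_1\ell_I)$, so $\beta_I\lesssim\varepsilon$. By (3.1), $t_I$ is within $C\varepsilon\ell_I$ of $\pm t$ on $\operatorname{supp}\varphi_I$, and the gradients are within $C\varepsilon$. The sign is $+$, because $t(x_I)\ge(\frac12-\varepsilon)\delta(x)$. This gives property 2, and the bounds on $|\nabla\rho|$ for small $\varepsilon_0$.

If $x\notin Z$ lies in the supports of both $\varphi_I$ and $\varphi_{I'}$, then $\nabla t_I\cdot\nabla t_{I'}>0$. Applying (3.1) in $B(z_I,\ell_I)$ yields
$$|t_I-t_{I'}|(x)+\delta(x)|\nabla t_I-\nabla t_{I'}|\lesssim(\beta_I+\beta_{I'})\delta(x).$$
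Since $\nabla^2\rho=\nabla^2\sum_{I'}\varphi_{I'}(t_{I'}-t_I)$, we get $b\lesssim1_Z+\sum\beta_I1_{\operatorname{supp}\varphi_I}$. Finally, $\beta_I\lesssim\beta(z,r)$ for $z\in E\cap B(z_I,\ell_I)$ and $2C_1\ell_I\le r\le4C_1\ell_I$. So $b$ is Carleson by (F2). ∎

**Lemma 3.2.** *There are $c_{\alpha j}\in C_c^\infty(\mathbb R^d)$, for $|\alpha|<K$ and $1\le j\le d$, with the following property. If $\rho$ is any smooth real function and $P(\partial)W=0$, then*
$$W=\sum_{\alpha,j}c_{\alpha j}(\nabla\rho)\,\partial_j\big(\rho^{|\alpha|+1}\partial^\alpha W\big)\qquad\text{wherever }\tfrac12\le|\nabla\rho|\le2.\tag{3.2}$$

*Proof.* Put $\nu=\nabla\rho$ and $W_\alpha=(-\rho)^{|\alpha|}\partial^\alpha W/|\alpha|!$. The product rule gives
$$\nu_jW_\alpha-W_{\alpha+e_j}=\frac{(-1)^{|\alpha|}}{(|\alpha|+1)!}\,\partial_j\big(\rho^{|\alpha|+1}\partial^\alpha W\big).$$
For $|\gamma|=K$, telescoping expresses $\nu^\gamma W-W_\gamma$ as a sum of such terms multiplied by monomials in $\nu$.

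Write $P(\xi)=\sum p_\gamma\xi^\gamma$. Then $\sum p_\gamma W_\gamma=0$. Hence $P(\nu)W$ has the form of the right side of (3.2), with polynomial coefficients. Divide by $P(\nu)$ and cut off the coefficients outside the annulus. ∎

**Proposition 3.3.** *If $P(\partial)w=0$ in $\Omega$ and $G\in C^1(\Omega)$, then, uniformly in $s$,*
$$\Big|\int_\Omega\chi_s\,\partial_iw\,G\Big|\lesssim\|Sw\|_p\big(\|NG\|_{p'}+\|SG\|_{p'}\big).$$

*Proof.* Put $W=\partial_iw$ and $W^\sharp=\sum_{j\le K}\delta^j|\nabla^jW|$. Interior estimates and (F1) give $\|\mathcal A(\delta W^\sharp)\|_p\lesssim\|Sw\|_p$.

With $\rho$ from Lemma 3.1, identity (3.2) holds in all of $\Omega$ up to an error $O(1_ZW^\sharp)$. Multiply by $\chi_sG$ and integrate by parts once. This bounds the integral by
$$C\int_\Omega\delta W^\sharp\,\Big(\delta|\nabla G|+(b+\delta|\nabla\chi_s|)|G|\Big)\,\delta^{-1}.$$
The functions $\delta|\nabla\chi_s|$ are Carleson uniformly in $s$. Now apply (2.1), the Cauchy–Schwarz and Hölder inequalities, and (2.4). ∎

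## 4. Proof of Theorem D

### 4.1 A quadratic form

Fix $Y\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $Y(\nu)=\nu/|\nu|$ for $\frac12\le|\nu|\le2$. For an array $V=(V_\beta)_{|\beta|=m}$ of smooth $\mathbb C^M$-valued functions and a real function $\rho$, put
$$J_\rho V=\big(\rho^{|\alpha|}\partial^\alpha V_\beta\big)_{|\alpha|\le K,\,|\beta|=m}.$$
On the finite-dimensional space of arrays $J=(J_{\alpha,\beta})$, define
$$Q_\nu(J)=\operatorname{Re}\sum_{i,j}\sum_{|\alpha|<K}\sum_{|\gamma|=m-1}Y_i(\nu)c_{\alpha j}(\nu)\,J_{\alpha,\gamma+e_i}\cdot\overline{J_{0,\gamma+e_j}} .$$

Suppose $Lu=0$, and put $w=\nabla^{m-1}u$ and $V=\nabla^mu$. Apply (3.2) to $\partial_iw$, multiply by $Y_i(\nu)\bar w$, sum, and take real parts. Wherever $\nu=\nabla\rho$ satisfies $\frac12\le|\nu|\le2$, we obtain
$$\rho\,Q_\nu(J_\rho V)=\operatorname{Re}\sum Y_i(\nu)c_{\alpha j}(\nu)\,\partial_j\big(\rho^{|\alpha|+1}\partial^\alpha\partial_iw\cdot\bar w\big)-\tfrac12Y(\nu)\cdot\nabla|w|^2.\tag{4.1}$$

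Let $R$ be the constant linear map for which $RJ_\rho V$ lists the quantities
$$\rho\,(\partial_iV_{\gamma+e_j}-\partial_jV_{\gamma+e_i}),\qquad\rho^m\sum A_{\alpha\beta}\partial^\alpha V_\beta,\qquad\rho^KP(\partial)V.\tag{4.2}$$
They all vanish when $V=\nabla^mu$ and $Lu=0$.

**Lemma 4.1.** *There is $\Lambda=\Lambda(L)>0$ such that, for every affine $t$ with unit gradient $\nu$ and every array $V\in C_c^\infty(\{t>0\})$,*
$$\int t\,|J_tV|^2\le\Lambda\int t\,Q_\nu(J_tV)+\Lambda^2\int t\,|RJ_tV|^2 .$$

*Proof.* We may take $t=x\cdot\nu$. By Plancherel's theorem on $\nu^\perp$ and scaling, it suffices to treat
$$V=e^{i\xi\cdot x}h(t),\qquad \xi\perp\nu,\quad|\xi|=1,\quad h\in C_c^\infty(0,\infty),$$
with integration in $t$ only. The left side is then comparable to
$$\|h\|_*^2=\sum_{0\le j\le l\le K}\int_0^\infty t^{2l+1}|h^{(j)}|^2dt .$$
On such $V$, the operator $P(\partial)$ acts as $\pi(\partial_t)$, where $\pi(\tau)=P(i\xi+\tau\nu)$. The leading coefficient of $\pi$ is $P(\nu)$, and $|\pi(i\tau)|\gtrsim(1+|\tau|)^K$ for real $\tau$.

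We claim that, for a fixed large $H$,
$$\|h\|_*\lesssim\|t^{K+1/2}\pi(\partial_t)h\|_{L^2}+\|h\|_{W^{K-1,2}(1/H,H)}.\tag{4.3}$$
If $h$ is supported in $(0,2/H)$, repeated use of Hardy's inequality gives
$$\|h\|_*\lesssim\|t^{K+1/2}h^{(K)}\|_{L^2}\lesssim\|t^{K+1/2}\pi(\partial_t)h\|_{L^2}+H^{-1}\|h\|_* .$$
If $h$ is supported in $(H/2,\infty)$, the same final bound follows from Plancherel's theorem applied to $t^{K+1/2}h$, since every commutator term gains a factor $1/t$. In both cases the last term is absorbed for large $H$. If $h$ is supported in $(1/H,H)$, solve for $h^{(K)}$. A three-term partition of unity now proves (4.3).

Suppose the reduced inequality fails for $\Lambda=1,2,\dots$. We obtain $\nu_n,\xi_n,h_n$ with $\|h_n\|_*=1$. The $Q$-integrals are bounded, so
$$\limsup_n\int t\,Q_{\nu_n}(J_tV_n)\le0,\qquad\int t\,|RJ_tV_n|^2\to0 .$$
Pass to a subsequence with $(\nu_n,\xi_n)\to(\nu,\xi)$. The forms depend continuously on these parameters, uniformly on the unit ball of $\|\cdot\|_*$. We may therefore replace $(\nu_n,\xi_n)$ by $(\nu,\xi)$.

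By Rellich's theorem and (4.3), a subsequence of $h_n$ converges in $\|\cdot\|_*$ to some $h\ne0$. The array $V=e^{i\xi\cdot x}h(t)$ satisfies
$$RJ_tV=0,\qquad\int_0^\infty t\,Q_\nu(J_tV)\,dt\le0.$$

The third relation in (4.2), together with $\|h\|_*<\infty$, shows that $h$ is a sum of polynomials times decaying exponentials. The first relation gives $\partial^\alpha V_\beta=\partial^\beta V_\alpha$ for $|\alpha|=|\beta|=m$. Hence
$$u=i^{-m}\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,\xi^\alpha V_\alpha=:e^{i\xi\cdot x}U(t)$$
satisfies $\nabla^mu=i^{-m}(\xi\cdot\nabla)^mV=V$. The second relation gives $Lu=0$.

Integrate (4.1), with $\rho=t$, over $0<t<\infty$. The expressions under $\partial_j$ depend only on $t$ and vanish at both ends. Therefore
$$0\ge\int_0^\infty t\,Q_\nu(J_tV)\,dt=\tfrac12|\nabla^{m-1}u|^2\big|_{t=0}.$$
Applying $(\xi\cdot\nabla)^{m-1-j}(\nu\cdot\nabla)^j$ to $u$ shows that $U^{(j)}(0)=0$ for $j<m$. Thus the zero extension of $U$ lies in $H^m(\mathbb R)$. Pairing the equation with $\bar U$ gives
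$$\int_{\mathbb R} L(\xi+\tau\nu)\hat U\cdot\overline{\hat U}\,d\tau=0.$$
By (1.1), $U=0$. This contradicts $h\neq0$. ∎

### 4.2 The estimate on sawtooth regions

Let $Lu=0$ in $\Omega$. Put $w=\nabla^{m-1}u$, $V=\nabla^mu$ and $V^\sharp=|J_\delta V|$. Take $\rho,b,Z$ from Lemma 3.1, and put $\nu=\nabla\rho$. We verify the hypothesis of Lemma 2.2 for $h=\delta\nabla w$ and $\Psi=N_aw$, with $a$ large. Fix $z_0,r,\lambda$ and a nonempty $F$ as in that lemma.

**Step 1: a cutoff.** For $0<s<r$, let $U_s=U(F,r)\cap\{\delta\ge s\}$. Let $\chi$ be the sum of those $\varphi_I$ whose supports meet $U_s$. Then $\chi\in C_c^\infty(\Omega)$, $\chi=1$ near $U_s$, and $|\nabla^j\chi|\lesssim\delta^{-j}$.

On $\operatorname{supp}\chi$ we have $\operatorname{dist}(\cdot,F)\lesssim\delta$ and $s\lesssim\delta\lesssim r$. For a fixed large $a$, interior estimates therefore give
$$|w|+\delta V^\sharp\lesssim\lambda\quad\text{on }\operatorname{supp}\chi.\tag{4.4}$$

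Let $\Sigma=\operatorname{supp}\chi\setminus U_s$. If $x\in\Sigma\cap\Gamma(z)$, then $|z-z_0|\lesssim r$, and $\delta(x)$ is comparable to one of $s$, $r$, $\operatorname{dist}(z,F)$. By (2.1), $\int_\Sigma\delta^{-1}\lesssim r^{d-1}$. Hence $\tilde b=b1_{\operatorname{supp}\chi}+1_\Sigma$ satisfies
$$\int\tilde b^2\delta^{-1}\lesssim r^{d-1}.\tag{4.5}$$
Define the finite quantities
$$\mathcal I=\int\chi^2\delta\,(V^\sharp)^2,\qquad\mathcal Q=\int\chi^2\rho\,Q_\nu(J_\rho V).$$

**Step 2: an upper bound for $\mathcal Q$.** We claim that
$$|\mathcal Q|\lesssim\lambda\int\chi\tilde b\,V^\sharp+\lambda^2\int\tilde b^2\delta^{-1}\lesssim\lambda r^{(d-1)/2}\mathcal I^{1/2}+\lambda^2r^{d-1}.\tag{4.6}$$
The second inequality follows from (4.5) and Cauchy–Schwarz.

By (4.4), identity (4.1) holds on $\operatorname{supp}\chi$ up to an error $O(\lambda^21_Z/\delta)$. Multiply it by $\chi^2$ and integrate both terms by parts. Every resulting term is bounded directly by the middle expression in (4.6), except
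$$\tfrac12\int\chi^2|w|^2\operatorname{div}\mathbf Y,\qquad\text{where }\mathbf Y=Y(\nabla\rho).$$

Choose $y_l\in C_c^\infty(\mathbb R^d)$ equal to $\nu_l/|\nu|^2$ on the annulus $\frac12\le|\nu|\le2$. Near any point outside $Z$, $\mathbf Y$ is a unit vector parallel to $\nu$, so $\sum_i\nu_i\partial_l\mathbf Y_i=0$. Hence, off $Z$,
$$\operatorname{div}\mathbf Y=\sum_{i,l}y_l(\nu)\big(\nu_l\partial_i\mathbf Y_i-\nu_i\partial_l\mathbf Y_i\big)=\sum_{i,l}y_l(\nu)\big[\partial_l(\rho\,\partial_i\mathbf Y_i)-\partial_i(\rho\,\partial_l\mathbf Y_i)\big].$$
On $Z$ this holds with error $O(1/\delta)$. Integrate by parts once more, and use
$$|\rho\nabla\mathbf Y|\lesssim b,\qquad|\nabla(\chi^2|w|^2y_l(\nu))|\lesssim\lambda\chi V^\sharp+\lambda^2\tilde b/\delta.$$
This proves (4.6).

**Step 3: a lower bound for $\mathcal Q$.** Choose a real $\zeta\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\zeta(\cdot-l)^2=1$. Let $T\ge1/\varepsilon_0$. For $l\in\mathbb Z$ and $\kappa\in\mathbb Z^d$, define on $\Omega$
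$$\psi_{l,\kappa}(x)=\zeta\big(T^{-1}\log\tilde\delta(x)-l\big)\prod_{i=1}^d\zeta\big(e^{-(l+2)T}x_i-\kappa_i\big).$$
These functions belong to $C_c^\infty(\Omega)$ and have the following properties:

* Their squares sum to $1$, and their supports overlap at most $2^{d+1}$ times.
* $\delta^j|\nabla^j\psi|\le C/T$ for $1\le j\le K$, with $C$ independent of $T$.
* $|x-y|+\delta(y)\le C_T\delta(x)$ for $x,y\in\operatorname{supp}\psi$.

By the last property, we can choose $\varepsilon=\varepsilon(T)$ so small that the following holds. If one point of $\operatorname{supp}\psi$ is $\varepsilon$-flat with function $t$, then every point of $\operatorname{supp}\psi$ is $T^{-1}$-flat with function $t$ or $-t$. Call such a $\psi$ *good*. Its support avoids $\{t=0\}$. Splitting it into two smooth pieces and changing the sign of $t$ on one, we may assume $t>0$ on the support. Every other $\psi$ is supported in $Z_\varepsilon$.

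On the support of a good $\psi$, Lemma 3.1 gives
$$|t-\delta|+|t-\rho|\le C\delta/T,\qquad|\nabla t-\nu|\le C/T.$$
By Leibniz's rule, $J_t(\psi\chi V)$ differs there from both $\psi\chi J_\rho V$ and $\psi\chi J_\delta V$ by at most $C(\chi/T+1_\Sigma)V^\sharp$. Also $RJ_\rho V=0$. Applying Lemma 4.1 to $\psi\chi V$ therefore gives
$$\int\psi^2\chi^2\delta(V^\sharp)^2\le\Lambda\int\psi^2\chi^2\rho\,Q_\nu(J_\rho V)+C\int_{\operatorname{supp}\psi}\Big(\frac{\chi^2}T+1_\Sigma+\chi^21_{Z_\varepsilon}\Big)\delta(V^\sharp)^2,$$
with $C$ independent of $T$. For the other $\psi$, this inequality is trivial because of the term $1_{Z_\varepsilon}$.

Sum over $\psi$. By (4.4), (4.5) and the Carleson property of $1_{Z_\varepsilon}$,
$$\mathcal I\le\Lambda\mathcal Q+\frac CT\,\mathcal I+C_T'\lambda^2r^{d-1}.$$
Fix $T>2C$ and use (4.6). We obtain $\mathcal I\lesssim\lambda^2r^{d-1}$, uniformly in $s$. Letting $s\to0$ verifies the hypothesis of Lemma 2.2. Theorem D follows. ∎

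## 5. Potentials and extension

From now on $\Omega$ is two-sided chord-arc. We need two identities for smooth functions $F,G$ and $|\beta|=m$.

**(I1)** If $|\gamma|=m-1$, then $\partial^\gamma F\,\partial^\beta G+\partial^\beta F\,\partial^\gamma G$ is the divergence of a constant-coefficient bilinear expression in $\nabla^{m-1}F$ and $\nabla^{m-1}G$.

To see this, start from the first product. Alternately move a factor of $\partial^\beta$ to $F$ and a factor of $\partial^\gamma$ to $G$. Each of the $2m-1$ moves changes the sign and produces a divergence of the stated kind.

**(I2)** If $|\gamma|=m$ and $F,G$ are smooth on $\mathbb R^d$, then $\int_\Omega(\partial^\gamma F\,\partial^\beta G-\partial^\beta F\,\partial^\gamma G)$ is a sum of integrals $\int_EG'\,\tau_{ji}F'\,d\sigma$. Here $F',G'$ are derivatives of $F,G$ of order $m-1$.

Indeed, exchanging one pair of derivatives at a time writes the integrand as a sum of terms
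$$\partial_iF'\partial_jG'-\partial_jF'\partial_iG'=\partial_j(G'\partial_iF')-\partial_i(G'\partial_jF').$$

Next, the product rule gives
$$\sum A_{\alpha\beta}\partial^\beta u\cdot\partial^\alpha\phi-u\cdot L^t\phi=\operatorname{div}\mathbf B,$$
where $\mathbf B$ is bilinear in $(\partial^\gamma u)_{|\gamma|<m}$ and the derivatives of $\phi$. For a boundary array $f$, put $\mathfrak b(f,\phi)=\int_En\cdot\mathbf B(f,\phi)\,d\sigma$. Suppose $u\in C^\infty(\Omega)$ has a trace and $N\nabla^ju\in L^1$ for $j<m$. Then (2.2) gives
$$\lim_{s\to0}\mathfrak a_s(u,\phi)=\int_\Omega u\cdot L^t\phi+\mathfrak b(\operatorname{Tr}u,\phi),\qquad\phi\in C_c^\infty(\mathbb R^d).\tag{5.1}$$

For $f\in X$ and $\lambda\in X'^*$, define a distribution supported on $E$, and its potential, by
$$\langle\Theta(f,\lambda),\phi\rangle=\lambda(\operatorname{Tr}\phi)-\mathfrak b(f,\phi),\qquad\mathcal P(f,\lambda)=\Phi*\Theta(f,\lambda)\quad\text{on }\mathbb R^d\setminus E.$$

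**Proposition 5.1.** *The function $U=\mathcal P(f,\lambda)$ solves $LU=0$ off $E$ and has the following properties.*

1. *$\sum_{j\le k}\|N^\pm\nabla^jU\|_p\lesssim\|f\|_X+\|\lambda\|$. These derivatives have nontangential limits a.e. from both sides.*
2. *If $\lambda=0$, then $\|S^\pm\nabla^kU\|_p\lesssim\|f\|_X$.*
3. *The interior and exterior traces satisfy $\operatorname{Tr}^+U-\operatorname{Tr}^-U=f$.*
4. *If $f=0$ and $U=0$, then $\lambda=0$.*

*Proof.* By linearity we treat $f$ and $\lambda$ separately.

*The case $f=0$.* The Hahn–Banach theorem gives
$$\lambda(\operatorname{Tr}\phi)=\sum_{|\alpha|\le k'}\int_Eg_\alpha\cdot\partial^\alpha\phi\,d\sigma,\qquad\|g_\alpha\|_p\lesssim\|\lambda\|.$$
So $\Phi*\Theta=\sum(-1)^{|\alpha|}\partial^\alpha\Phi*(g_\alpha\sigma)$. Since $k+k'=2m-1$, statement 1 follows from (F3) and (F4).

This potential is locally integrable, and $E$ has Lebesgue measure zero. Thus $U=0$ forces $\Theta=0$, which proves statement 4.

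Now consider the functionals for which the $g_\alpha$ are bounded and vanish when $|\alpha|=m$. They separate the points of the reflexive space $X'$, so they are dense in $X'^*$. For them, the derivatives of $U$ of order less than $m$ are continuous across $E$. Statement 3 follows by density and statement 1.

*The case $\lambda=0$.* First let $f=\operatorname{Tr}F$ with $F\in C_c^\infty(\mathbb R^d)$. By (5.1),
$$\langle\Theta,\phi\rangle=\int_\Omega F\cdot L^t\phi-\mathfrak a(F,\phi).$$
Hence
$$U=1_\Omega F-(-1)^m\sum\partial^\alpha\Phi*(1_\Omega A_{\alpha\beta}\partial^\beta F).$$
The sum belongs to $C^{m-1}(\mathbb R^d)$, which proves statement 3 for such $f$.

Let $|\gamma|=k$, and let $\phi$ be a test function with $L^t\phi=0$ near $E$. Moving $\partial^\gamma$ off $L^t\phi$ produces no boundary term, so
$$\langle\Theta,\partial^\gamma\phi\rangle=\sum_{\alpha,\beta}\int_\Omega\Big[(-1)^{k+m}A_{\alpha\beta}\partial^\gamma F\cdot\partial^\beta\partial^\alpha\phi-A_{\alpha\beta}\partial^\beta F\cdot\partial^\gamma\partial^\alpha\phi\Big].$$
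By (I1) or (I2), this is a boundary integral that pairs $\nabla^{2m-1}\phi$ with $n\otimes\nabla^{m-1}F$ if $k=m-1$, and with the $\tau_{ij}\nabla^{m-1}F$ if $k=m$.

For $x\notin E$, take $\phi$ equal near $E$ to a row of $\Phi(x-\cdot)$. We find that $\nabla^kU$ is a sum of potentials as in (F3), whose densities are linear in $f$ and have $L^p$ norm $\lesssim\|f\|_X$. This representation extends to all $f\in X$ by continuity.

On compact sets disjoint from $E$, the definition of $\mathfrak b$ bounds every derivative of $U$ by $C\|f\|_X$. Now (F3) and Lemma 2.1 give statements 1 and 2. Statement 3 extends by density. ∎

**Proposition 5.2.** *Every $f\in X^k_p$ is the trace of some $F\in C^\infty(\Omega)$ with*
$$\|N\nabla^kF\|_p+\|S\nabla^kF\|_p\lesssim\|f\|_{X_p^k}.$$

*Proof.* Let $U=\mathcal P(f,0)$, and fix a small $\ell_0$. For $\ell_I\le\ell_0$, let $y_I\in\Omega^-$ be a corkscrew point of $B(z_I,\ell_I)$. Let $\mathcal T_I$ be the Taylor polynomial of $U$ of degree $k$ at $y_I$. On $\Omega$ put
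$$\widetilde U=\sum_{\ell_I\le\ell_0}\varphi_I\mathcal T_I.$$

Let $x\in I$ be close to $E$. If $x\in\operatorname{supp}\varphi_{I'}$, then (G3) joins $y_I$ to $y_{I'}$ by a curve of length $\lesssim\delta(x)$ inside
$$W(x)=\{y\in\Omega^-:|y-x|\le C\delta(x),\ \delta(y)\ge\delta(x)/C\}.$$
The derivative of a Taylor polynomial of degree $k$ with respect to its base point involves only $\nabla^{k+1}U$. Integrating along these curves gives
$$|\nabla^j(\widetilde U-\mathcal T_I)(x)|\lesssim\delta(x)^{k+1-j}\sup_{W(x)}|\nabla^{k+1}U|,\qquad0\le j\le k+1.\tag{5.2}$$
Here $\nabla^k\mathcal T_I=\nabla^kU(y_I)$ and $\nabla^{k+1}\mathcal T_I=0$. Away from $E$, the derivatives of $\widetilde U$ are $O(\|f\|)$. Interior estimates, (F1) and Proposition 5.1 therefore give
$$\|N\nabla^k\widetilde U\|_p+\|S\nabla^k\widetilde U\|_p\lesssim\|N^-\nabla^kU\|_p+\|S^-\nabla^kU\|_p+\|f\|\lesssim\|f\|.$$

At a point where $\nabla^kU$ has an exterior nontangential limit, interior estimates show that $\delta\nabla^{k+1}U\to0$ in exterior cones. So (5.2) gives $\operatorname{Tr}\widetilde U=\operatorname{Tr}^-U$. Take $F=U|_\Omega-\widetilde U$. ∎

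## 6. Boundary values: Theorem B(a) and (b)

Call $G\in C^\infty(\Omega)$ *admissible* if $N\nabla^{k'}G\in L^{p'}$, and $\operatorname{Tr}G$ exists and belongs to $X'$.

**Proposition 6.1.** *For $u\in\mathcal H$ and admissible $G$,*
$$\limsup_{s\to0}|\mathfrak a_s(u,G)|\lesssim\|u\|_{\mathcal H}\|\operatorname{Tr}G\|_{X'}.$$

*Proof.* Theorem D, applied to $u$ or to its first derivatives, gives $\|S\nabla^ku\|_p\lesssim\|u\|$. Let $F$ be the extension of $\operatorname{Tr}G$ given by Proposition 5.2 with indices $k',p'$.

If $k=m-1$, then $\mathfrak a_s(u,F)$ is a linear combination of integrals $\int\chi_s\,\partial_iw\,h$. Here $w$ is a component of $\nabla^ku$ and $h$ is a component of $\nabla^{k'}F$. If $k=m$, the same holds after one integration by parts, up to an error $O(\int|\nabla\chi_s||\nabla^mu||\nabla^{m-1}F|)$. In both cases, Proposition 3.3 and (2.1) give
$$|\mathfrak a_s(u,F)|\lesssim\|u\|\,\|\operatorname{Tr}G\|_{X'}.$$

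It remains to show that $\mathfrak a_s(u,G_0)\to0$, where $G_0=G-F$ has zero trace. Since $\mathfrak a(u,\chi_sG_0)=0$, we have
$$|\mathfrak a_s(u,G_0)|\lesssim\int_{\{\delta\approx s\}}|\nabla^mu|\sum_{j<m}s^{j-m}|\nabla^jG_0| .$$
By (2.1) and (2.3), this is at most a constant times
$$\int_E\Big(\sup_{\Gamma(z)\cap\{\delta\approx s\}}\delta^{m-k}|\nabla^mu|\Big)\Big(\sup_{\Gamma_a(z)\cap B(z,Cs)}|\nabla^{k'}G_0|\Big)d\sigma(z).$$
For large $a$, the integrand is dominated by $CN_a(\nabla^ku)\,N_a(\nabla^{k'}G_0)\in L^1$.

If $k=m$, the second factor tends to zero a.e., because $\operatorname{Tr}G_0=0$. If $k=m-1$, the first factor tends to zero a.e., by interior estimates and the a.e. finiteness of $\mathcal A_a(\delta\nabla^mu)$. Dominated convergence completes the proof. ∎

**Proof of Theorem B(a).** First let $k=m-1$, $|\gamma|=m-1$ and $\phi\in C_c^\infty(\mathbb R^d)$. By (I1),
$$\int\chi_s\,\partial^\gamma u\cdot L^t\phi=(-1)^{m+1}\mathfrak a_s(u,\partial^\gamma\phi)+O\Big(\int|\nabla\chi_s||\nabla^{m-1}u||\nabla^{2m-1}\phi|\Big).$$
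Let $s\to0$. Proposition 6.1 and (2.1) give
$$\Big|\int_\Omega\partial^\gamma u\cdot L^t\phi\Big|\lesssim\|u\|\sum_{j\le2m-1}\|\nabla^j\phi\|_{p'}.$$
By Hahn–Banach, $L(1_\Omega\partial^\gamma u)=\sum_{|\alpha|\le2m-1}\partial^\alpha(g_\alpha\sigma)$ with $g_\alpha\in L^p$. Thus $\partial^\gamma u=\sum\partial^\alpha\Phi*(g_\alpha\sigma)$ in $\Omega$, and this has nontangential limits a.e. Lemma 2.1 handles the lower derivatives. For $k=m$, apply the result to each $\partial_ju$.

It remains to show that $\operatorname{Tr}u\in X$. For small $s$, take a smooth partition of unity $\{\eta_i\}$ near $E$, with bounded overlap and $|\nabla^j\eta_i|\lesssim s^{-j}$, subordinate to balls of radius $s$ centred on $E$. Let $\mathcal T_i$ be the Taylor polynomial of $u$ of degree $k$ at an interior corkscrew point of the $i$th ball. Put $f_s=\sum\eta_i\mathcal T_i\in C_c^\infty(\mathbb R^d)$.

For a.e. $z$, let $\mathcal T_z$ be the polynomial of degree at most $k$ whose derivatives at $z$ are the nontangential limits of those of $u$. Apply (2.3) to $u-\mathcal T_z$. Since $f_s-\mathcal T_z=\sum\eta_i(\mathcal T_i-\mathcal T_z)$ near $z$, we obtain
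$$|\nabla^jf_s(z)-\nabla^ju(z)|\lesssim s^{k-j}\sup_{\Gamma_a(z)\cap B(z,Cs)}|\nabla^ku-\nabla^ku(z)|,\qquad j\le k.$$
By dominated convergence, $\nabla^jf_s\to\nabla^ju$ in $L^p(\sigma)$ for $j\le k$. Hence $\operatorname{Tr}u\in X$ and $\|\operatorname{Tr}u\|_X\lesssim\|u\|$. ∎

**Proof of Theorem B(b).** By (a) and (5.1), the limit exists for smooth $g$. By Proposition 6.1, it defines an element $\partial_Lu\in X'^*$ of norm $\lesssim\|u\|$. ∎

We record two consequences. First, let $G$ be admissible and choose smooth $g_n$ with $\operatorname{Tr}g_n\to\operatorname{Tr}G$ in $X'$. Applying Proposition 6.1 to $G-g_n$ gives
$$\langle\partial_Lu,\operatorname{Tr}G\rangle=\lim_{s\to0}\mathfrak a_s(u,G).\tag{6.1}$$
Second, (5.1) says that $L(1_\Omega u)=\Theta(\operatorname{Tr}u,\partial_Lu)$. Therefore
$$\mathcal P(\operatorname{Tr}u,\partial_Lu)=1_\Omega u\quad\text{off }E.\tag{6.2}$$
In particular, $u$ is determined by its Cauchy data.

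## 7. Duality

**Proof of Theorem B(c).** Let $u\in\mathcal H$ and $v\in\mathcal H'$. By part (a), each is admissible for the other. Applying (6.1) to $L$ and to $L^t$ gives
$$\langle\partial_Lu,\operatorname{Tr}v\rangle=\lim_{s\to0}\mathfrak a_s(u,v)=\langle\partial_{L^t}v,\operatorname{Tr}u\rangle.$$
So $\mathcal C$ annihilates $\mathcal C'$.

Conversely, suppose $(f,\lambda)$ annihilates $\mathcal C'$, and put $U=\mathcal P(f,\lambda)$. Fix $x\in\Omega^-$. Let $\phi$ be a test function that agrees near $\overline\Omega$ with the $i$th row of $\Phi(x-\cdot)$. Then $\phi|_\Omega\in\mathcal H'$. By (5.1) and density, $\mathfrak b(f,\phi)=\langle\partial_{L^t}\phi,f\rangle$. Hence
$$U_i(x)=\lambda(\operatorname{Tr}\phi)-\langle\partial_{L^t}\phi,f\rangle=0.$$
So $U=0$ in $\Omega^-$.

By Proposition 5.1, $u=U|_\Omega$ belongs to $\mathcal H$ and has trace $f$. Subtracting (6.2) gives $\mathcal P(0,\lambda-\partial_Lu)=0$. By Proposition 5.1(4), $\lambda=\partial_Lu$. Thus $\mathcal C$ is exactly the annihilator of $\mathcal C'$. Exchanging $(L,k,p)$ with $(L^t,k',p')$ gives the other equality. ∎

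**Proof of Theorem B(d).** Consider the trace maps. A functional $\mu\in X^*$ annihilates $\operatorname{ran}T$ exactly when $(0,\mu)$ annihilates $\mathcal C$. By (c), this means that $\mu=\partial_{L^t}v$ for some $v\in\ker T'$. By (6.2), $v$ is unique. Hence $\ker T'\cong(\operatorname{ran}T)^\perp$.

For closed subspaces $\mathcal C,\mathcal V$ of a Banach space, $\mathcal C+\mathcal V$ is closed if and only if $\mathcal C^\perp+\mathcal V^\perp$ is closed [Br, Theorem 2.16]. Our $\mathcal C$ is closed by (c). Taking $\mathcal V=\{0\}\times X'^*$, we have
$$\mathcal C+\mathcal V=\operatorname{ran}T\times X'^*,\qquad\mathcal C^\perp+\mathcal V^\perp=\operatorname{ran}T'\times X^*.$$
This proves the closed range statement. For the conormal maps, repeat the argument with the two coordinates exchanged. The remaining assertions follow from these facts and their versions with $T$ and $T'$ exchanged. ∎

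**Proof of Theorem A.** By Theorem B(a) and the open mapping theorem, well-posedness is equivalent to bijectivity of the trace map. By Theorem B(d), $T$ is injective with closed dense range if and only if $T'$ is. ∎

**Proof of Theorem C.** Take $k=m$, and note that $\mathfrak a(u_f,v_g)=\mathfrak a(u_f,g)=\mathfrak a(f,v_g)$. Each of statements 2 and 3 implies statement 1, by Theorem B(b).

Assume statement 1. Then $\lambda(\operatorname{Tr}g)=\mathfrak a(u_f,g)$ defines $\lambda\in X'^*$ with $\|\lambda\|\lesssim\|\operatorname{Tr}f\|_X$. Since $u_f-f\in H_0^m(\Omega)$, we have
$$\mathfrak a(u_f-f,\phi)=\int_\Omega(u_f-f)\cdot L^t\phi$$
for every test function $\phi$. Together with (5.1) for $f$, this gives $L(1_\Omega u_f)=\Theta(\operatorname{Tr}f,\lambda)$. Therefore $1_\Omega u_f=\mathcal P(\operatorname{Tr}f,\lambda)$ off $E$.

By Proposition 5.1, $u_f\in\mathcal H$, $\operatorname{Tr}u_f=\operatorname{Tr}f$, and $\|u_f\|\lesssim\|\operatorname{Tr}f\|_X$. By density, $\operatorname{Tr}:\mathcal H\to X$ is onto. The same argument with $v_g$ shows that $\operatorname{Tr}:\mathcal H'\to X'$ is onto. By Theorem B(d), both maps are injective. This proves statements 2 and 3. ∎
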